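# Endpoint Strichartz estimates for hyperbolic Schrödinger equations on tori beyond the symmetric signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zheng removed the $N^\varepsilon$ loss from the Bourgain–Demeter Strichartz estimates for hyperbolic Schrödinger equations on rectangular tori when the signature is $(d/2,d/2)$. We remove it, for all exponents, in **every signature** on almost every rectangular torus, and in signature $(\frac{d+1}2,\frac{d-1}2)$ on **every** rectangular torus. On the square torus we determine the best constant in every signature $(d-v,v)$, up to a bounded factor, in terms of the elliptic Strichartz constant of $\mathbb T^{d-2v}$.

## 1. Introduction

Let $d\ge3$, $1\le v\le d/2$, $m=d-v$ and $n=d-2v$. Let
$$Q(\xi)=\sum_{j\le m}\theta_j\xi_j^2-\sum_{j>m}\theta_j\xi_j^2,\qquad \theta_j>0,$$
and let $B(\xi,\eta)=\xi\cdot A\eta$ be the symmetric form with $B(\xi,\xi)=Q(\xi)$. Write $e(t)=e^{2\pi it}$. Let $S_Q(N,s)$ be the least constant such that
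$$\Big\|\sum_{\xi\in\mathbb Z^d}a_\xi\, e(x\cdot\xi+tQ(\xi))\Big\|_{L^s([0,1]\times\mathbb T^d)}\le S_Q(N,s)\,\|a\|_{\ell^2}$$
whenever $a$ is supported in a cube of side $N$. By Galilean invariance the position of the cube is irrelevant. We study the lossless estimate
$$S_Q(N,s)\lesssim N^{\frac d2-\frac{d+2}s}+N^{v(\frac12-\frac1s)},\qquad s\ge2.\tag{1}$$
The two terms agree at the critical exponent
$$p=2+4/m .$$
The case $s=p$ implies all others, by interpolation with $L^2$ and $L^\infty$.

**Previous results.**

- Bourgain and Demeter [BD2] proved (1) with an extra factor $N^\varepsilon$.
- Başakoğlu and Wang [BW] proved (1) for $s>p$, following Killip and Vişan [KV].
- Liu and Zheng proved (1) for all $s$ when $d=3$ and all $\theta_j=1$ [LZ1], and for all $s$ and all $\theta$ when $v=d/2$ [LZ2, Theorem 1.1].

The proof in [LZ2] uses major arcs, which control values above $N^{d/4}$. The $L^2$ bound controls values below $N^{v/2}$. These ranges meet only when $v=d/2$.

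**New results.**

**Theorem A.** *If $d-2v\le1$, then (1) holds for all $\theta$ and all $s\ge2$.*

This contains the theorem of [LZ2] for $d\ge4$ and that of [LZ1]. It adds all irrational tori in dimension three, and all rectangular tori with $v=(d-1)/2$ in every odd dimension $d\ge5$.

Call $Q$ *non-resonant* if there is $C_0$ with the following property. For every $H\ge2$ and every subspace $V$ spanned by vectors in $\mathbb Z^d\cap[-H,H]^d$, fewer than $v$ eigenvalues of $Q|_V$ have modulus at most $H^{-C_0}$. Eigenvalues are taken with respect to the Euclidean metric.

**Theorem B.** *In every signature, $Q$ is non-resonant for almost every $\theta$. If $Q$ is non-resonant, there is $s_0<p$ such that*
$$S_Q(N,s)\approx N^{\frac d2-\frac{d+2}s}\qquad\text{for all }s\ge s_0 .$$
*In particular (1) holds for all $s\ge2$, and for $2<s<p$ it holds with a power saving.*

Rational tori reduce to integer $\theta_j$ by rescaling time. A subspace is *isotropic* if $Q$ vanishes on it. Call $Q$ *split* if the $\theta_j$ are integers and $Q$ has a rational isotropic subspace of dimension $v$. Then $Q$ is rationally equivalent to the sum of $v$ hyperbolic planes and a positive definite diagonal integral form $Q_0$ in $n$ variables. For $n=0$ put $S_{Q_0}=1$.

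**Theorem C.** *Let the $\theta_j$ be integers. If $Q$ is not split, it is non-resonant. If $Q$ is split, then*
$$S_Q(N,s)\approx N^{v(\frac12-\frac1s)}\,S_{Q_0}(N,s),\qquad 2\le s\le p .$$

**What remains open.** We do not prove (1) for resonant $Q$ with $n\ge2$, and Theorem C identifies the obstruction. On the square torus $Q_0(k)=|k|^2$. So for $s\le p$, estimate (1) is *equivalent* to Bourgain's conjecture [B] that $e^{it\Delta}$ is bounded from $L^2(\mathbb T^n)$ to $L^s(\mathbb T^{n+1})$, at this exponent $s<2+4/n$. That conjecture was recently proved for $n=1$ [DFGGL]. To my knowledge it is open for $n\ge2$; see [WX]. For $n=2$, Theorem C and the $L^4$ bound $(\log N)^{1/4}$ of Herr and Kwak [HK] reduce the loss on the square torus from $N^\varepsilon$ to $(\log N)^{1/2-1/s}$.

**Method.** Section 3 gains a power for values between $N^{v/2}$ and $N^{d/2}$. It combines a Bourgain–Guth decomposition [BG] with a weighted variant of the refined decoupling of [GIOW]. We study the Fourier coefficients of the weight, in the spirit of the high–low method [GMW]. Section 4 shows that values near $N^{v/2}$ come from frequencies near $m$-dimensional planes, and that different planes live on essentially disjoint sets. This allows a summation with no loss.

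## 2. Tools

The scales $N,M,K$ are powers of two. Cubes are half-open and axis-parallel. Implicit constants may depend on $Q,s,\varepsilon$, and depend on $K$ only where indicated. Note that $m\ge2$, and put
$$p_1=2+4/(m-1)>p .$$

A *wave of size $N$* is a function
$$u(t,x)=\sum_\xi a_\xi\, e(x\cdot\xi+t\lfloor Q(\xi)\rfloor)$$
on $\mathbb T^{1+d}$ whose *spectrum* $\operatorname{supp}a$ lies in a cube of side $N$. For $E\subset\mathbb R^d$, let $u_E$ be the part of the sum with $\xi\in E$. The *mass* of $E$ is $\|u_E\|_2^2$.

Expand $e(\pm t\{Q(\xi)\})$ in a Taylor series. For $0\le t\le1$ this gives
$$|u|\le\sum_{k\ge0}\frac{(2\pi)^k}{k!}|u_k|,\tag{2}$$
where the $u_k$ are sums with the exact phase $Q$ and coefficients bounded by $|a_\xi|$. The same holds with the two phases exchanged. So it suffices to prove our upper bounds for waves.

At scale $N$ we write
$$\Phi_f(\lambda)=N^{-2v/m}\lambda^p\,|\{|f|>\lambda\}| .$$
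Estimate (1) at $s=p$ says that $\int|u|^p\lesssim N^{2v/m}$ when $\|u\|_2\le1$.

### Large values

**Lemma 1.** *There are $q<p$ and $0<\gamma<1/10$ such that every wave of size $N$ with $\|u\|_2\le1$ satisfies*
$$\Phi_u(\lambda)\lesssim(\lambda/N^{d/2})^{p-q}\qquad\text{for }\lambda\ge N^{d/2-3\gamma}.$$

*Proof.* Fix $2+4/d<q<p$. Let $\mathcal K_N$ be the kernel of the flow, with a smooth product cutoff at frequency $N$. By [KV, §2] there is $c>0$ and a splitting $\mathcal K_N=\mathcal K'+\mathcal K''$ with $\|\mathcal K''\|_\infty\lesssim N^{d-c}$, such that convolution with $\mathcal K'$ maps $L^{q'}$ to $L^q$ with norm $O(N^{d-2(d+2)/q})$. The proof there uses only $L^2$ boundedness and the moduli of the one-dimensional factors of $\mathcal K_N$. It is therefore unaffected by the signs in $Q$, as is also used in [BW, LZ2].

For a sum with exact phase and $U=\{|u|>\lambda\}$, the $TT^*$ argument gives
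$$\lambda^2|U|^2\lesssim N^{d-c}|U|^2+N^{d-2(d+2)/q}|U|^{2/q'} .$$
Hence $|U|\lesssim N^{qd/2-d-2}\lambda^{-q}$ when $\lambda^2\gg N^{d-c}$, which is the claim. For a wave, (2) shows that $|u|>\lambda$ forces $|u_k|>e^{-4\pi}2^k\lambda$ for some $k$. Now sum over $k$. ∎

### Decoupling

We use two standard inequalities.

**(F) Flat decoupling.** Suppose $f_1,\dots,f_J$ have spatial frequencies in sets $\ell^{-1}(b_j)$, where $\ell$ is linear and the $b_j$ are congruent balls with boundedly overlapping doubles. Then for $s\ge2$,
$$\Big\|\sum f_j\Big\|_s\lesssim J^{\frac12-\frac1s}\Big(\sum\|f_j\|_s^2\Big)^{1/2}.$$
This follows by inserting smooth multipliers and interpolating between $L^2$ and $L^\infty$.

**(E) Elliptic decoupling** [BD1]. Suppose the $f_j$ on $\mathbb R^{1+l}$ have Fourier supports in $\{(\omega,\zeta):|\zeta-\zeta_j|\lesssim K^{-1},\ |\omega-|\zeta|^2|\lesssim K^{-2}\}$, and each $K^{-1}$-ball contains $O(1)$ of the $\zeta_j$. Then for $2\le s\le2+4/l$,
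$$\Big\|\sum f_j\Big\|_s\lesssim K^\varepsilon\Big(\sum\|f_j\|_s^2\Big)^{1/2}.$$
If $l\le1$ and $s\le4$, one may take $\varepsilon=0$. For $l=1$ this is the Fefferman–Córdoba $L^4$ inequality [F, C] interpolated with $L^2$; it is also contained in [D, Theorem 1.1].

For a cube $\tau$ of side $M\ge1$ and centre $c$, put
$$\|(t,x)\|_\tau=M^2|t|+M|x+2tAc|,\qquad \mathcal B_{\tau,R}=\{z:\|z\|_\tau\le R\}.$$
Let $w_{\tau,R}$ be the multiple of $(1+\|z\|_\tau/R)^{-E}$ with integral one on $\mathbb R^{1+d}$. We take $E=d+2$ unless stated otherwise.

A function on $\mathbb T^{1+d}$ is *adapted to $\tau$* if its frequencies $(\omega,\xi)$ satisfy $|\xi-c|\lesssim M$ and $|\omega-Q(\xi)|\lesssim M^2$. Fix smooth multipliers $P_\tau$, with kernels $O(w_{\tau,1})$, such that $P_\tau f$ is always adapted to $\tau$ and $P_\tau u_\tau=u_\tau$ for every wave $u$.

The next lemma slices the frequency set into elliptic pieces, as in [BD2].

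**Lemma 2.** *Let $\tau$ have side $M\ge K$, let $0\le l\le m$, and let $2\le s\le2+4/l$ be finite. Consider subcubes $\tau'$ of side $M/K$ lying within $O(M/K)$ of an affine subspace $W$ of dimension $v+l$. If each $f_{\tau'}$ is adapted to $\tau'$, then for every $z$ and every fixed $E\ge d+2$,*
$$\Big(\operatorname*{avg}_{z+\mathcal B_{\tau,K^2}}\Big|\sum f_{\tau'}\Big|^s\Big)^{1/s}\lesssim K^{v(\frac12-\frac1s)+\varepsilon}\Big(\sum\big(|f_{\tau'}|^s*w_{\tau,K^2}(z)\big)^{2/s}\Big)^{1/2}.$$
*If $l\le1$ and $s\le4$, one may take $\varepsilon=0$.*

*Proof.* Pass to the coordinates $(M^2t,M(x+2tAc))$, so that $\tau$ becomes a unit cube. Multiply by a Schwartz cutoff with Fourier support in a $K^{-2}$-ball. It then suffices to prove the corresponding global inequality on $\mathbb R^{1+d}$.

The direction of $W$ meets $\mathbb R^m\times\{0\}$ in dimension at least $l$. Choose an $l$-dimensional subspace $X$ of this intersection. Since $Q$ is uniformly positive on $X$, the $B$-orthogonal projection $\pi$ onto $X$ is uniformly bounded. With $\pi'=1-\pi$ we have $Q(\xi)=Q(\pi\xi)+Q(\pi'\xi)$.

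Sort the cubes according to the cell of a $K^{-1}$-grid that contains the image of their centre under $\pi'$. Since $\dim\pi'W=v$, there are $O(K^v)$ classes. By (F), separating them costs $K^{v(1/2-1/s)}$.

Within one class, $Q(\pi'\xi)$ is affine up to $O(K^{-2})$, and the sets $\pi\tau'$ overlap boundedly. Remove the affine part by a shear and a modulation, freeze the variables dual to $\pi'\xi$, and apply (E). Minkowski's inequality finishes the proof. ∎

Take $K=M=N$ and integrate in $z$. A wave of size $N$ with spectrum within $O(1)$ of an affine subspace of dimension $v+l$ then satisfies
$$\|u\|_s\lesssim N^{v(\frac12-\frac1s)+\varepsilon}\|u\|_2,\qquad 2\le s\le2+4/l,\tag{3}$$
with $\varepsilon=0$ if $l\le1$ and $s\le4$. The case $l=m$ gives $\Phi_u\lesssim N^\varepsilon$ for every wave with $\|u\|_2\le1$.

### A weighted inequality

Let $u$ be a wave of size $N$ and let $M\le N$. Partition its cube into cubes $\vartheta$ of side $M$, and put
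$$g=\sum_\vartheta g_\vartheta,\qquad g_\vartheta=|u_\vartheta|^2*w_{\vartheta,1}.$$

**Lemma 3.** $\displaystyle\int|u|^pg^{-2/m}\lesssim(N/M)^{2v/m+\varepsilon}\|u\|_2^2$.

*Proof.* Fix a large $K$. Enlarging the cube, we may assume that $N/M$ is a power of $K$. For cubes $\tau$ of side $K^iM$ with $u_\tau\ne0$, put $g_\tau=\sum_{\vartheta\subset\tau}g_\vartheta>0$ and $I(\tau)=\int|u_\tau|^pg_\tau^{-2/m}$.

Suppose $\tau$ has side at least $K^2M$. For $\vartheta\subset\tau$ we have $\|h\|_\vartheta\lesssim K^{-2}\|h\|_\tau$, and hence
$$g_\vartheta(z+h)\lesssim(1+K^{-2}\|h\|_\tau)^{d+2}g_\vartheta(z).\tag{4}$$
Let $\tau'$ run over the children of $\tau$, and put $y_{\tau'}=|u_{\tau'}|^p*w_{\tau,K^2}(z)$ with $E=2d+4$. Since $p/2-1=2/m$, Hölder's inequality gives
$$g_\tau(z)^{-2/m}\Big(\sum y_{\tau'}^{2/p}\Big)^{p/2}\le\sum g_{\tau'}(z)^{-2/m}y_{\tau'} .$$
Combine this with Lemma 2 for $l=m$. Use (4) to move the weights inside the averages on both sides, and integrate in $z$. The result is
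$$I(\tau)\le C_\varepsilon K^{2v/m+\varepsilon/2}\sum_{\tau'}I(\tau').$$

If $\tau$ has side at most $KM$, then $|u_\tau|^2\lesssim_Kg_\tau$, because $u_\vartheta=P_\vartheta u_\vartheta$. So $I(\tau)\lesssim_K\|u_\tau\|_2^2$. Choose $K$ with $C_\varepsilon\le K^{\varepsilon/2}$ and iterate. ∎

Now let $\|u\|_2\le1$. The $\eta$-th spatial Fourier coefficient of either $g$ or $|u|^2$ has the form
$$h_\eta(t)=\sum_\xi c_{\xi,\eta}\,a_{\xi+\eta}\overline{a_\xi}\,e(t\,\omega(\xi,\eta)),\qquad|c_{\xi,\eta}|\le1,\tag{5}$$
where $\omega(\xi,\eta)=\lfloor Q(\xi+\eta)\rfloor-\lfloor Q(\xi)\rfloor$. In particular $|h_\eta|\le1$. For $g$, only $|\eta|_\infty\le M$ occur. Since $\omega(\xi,\eta)$ differs from $2B(\xi,\eta)+Q(\eta)$ by less than $1$,
$$\omega(\xi,\eta)=\omega(\xi',\eta)\ \Longrightarrow\ |B(\xi-\xi',\eta)|<1.\tag{6}$$

For $\eta\in\mathbb Z^d\setminus\{0\}$, an *$\eta$-slab* is a set $\{\xi:k\le B(\xi,\eta)<k+1\}$ with $k\in\mathbb Z$. It lies within $O(1)$ of a hyperplane. If every $\eta$-slab has mass at most $\nu$, then (6), Plancherel and Cauchy–Schwarz give
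$$\|h_\eta\|_{L^2(\mathbb T)}^2\le2\nu.\tag{7}$$

**Lemma 4.** *Let $\|u\|_2\le1$ and let $V$ be a rational subspace. Suppose every $\eta$-slab with $\eta\notin V$ and $|\eta|_\infty\le M$ has mass at most $\nu$. Let $G$ be the part of $g$ with spatial frequencies in $V$. Then $G\ge0$, and there is a union $\mathcal T\subset\mathbb T$ of intervals $[j/N,(j+1)/N)$ with $|\mathcal T|\lesssim M^{2d+1}\nu$ such that*
$$\int_{\{t\notin\mathcal T,\ G\le\Gamma\}}|u|^p\lesssim N^{2v/m+\varepsilon}(\Gamma/M^v)^{2/m}\qquad\text{for all }\Gamma\ge1.$$

*Proof.* The function $G$ is the average of $g$ over a subtorus, so $G\ge0$. Let $\mathcal T$ be the union of the intervals $I$ on which $\sum_{\eta\notin V}|h_\eta|$ somewhere exceeds $1$. The frequencies of $h_\eta$ lie in an interval of length $O(NM)$, so the large sieve gives
$$\sum_I|I|\sup_I|h_\eta|^2\lesssim M\|h_\eta\|_2^2 .$$
The bound on $|\mathcal T|$ follows from (7) and Cauchy–Schwarz in $\eta$. Off $\mathcal T$ we have $g\le G+1$, and Lemma 3 applies. ∎

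## 3. Intermediate values

In this section $u$ is a wave of size $N$ with $\|u\|_2\le1$.

**Proposition 5.** *There is $\delta>0$ such that*
$$\Phi_u(\lambda)\lesssim N^\varepsilon(\lambda/N^{v/2})^{-\delta}\qquad\text{for }N^{v/2}\le\lambda\le N^{d/2-2\gamma}.$$

Since $|u|\le N^{d/2}$, Proposition 5 and Lemma 1 give, for every $\kappa>0$,
$$\int_{\{|u|>N^{v/2+\kappa}\}}|u|^p\lesssim_\kappa N^{2v/m}.\tag{8}$$

We first prove a one-step decomposition. Let $K\le N$, and partition the cube $\tau_*$ of $u$ into cubes $\tau$ of side $N/K$.

**Lemma 6.** *There is a linear operator $\mathcal N$ on families $(f_\tau)$, depending on $u$, with*
$$\|\mathcal N(f_\tau)\|_s\lesssim K^{v(\frac12-\frac1s)+\varepsilon}\Big(\sum\|f_\tau\|_s^2\Big)^{1/2}\qquad(s=2,\ p_1),\tag{9}$$
*such that $\rho=u-\mathcal N(u_\tau)$ satisfies $\Phi_\rho(\lambda)\lesssim_KN^\varepsilon$ for all $\lambda$, and*
$$\Phi_\rho(\lambda)\lesssim_KN^{-\delta_0}\qquad\text{for }\lambda\le N^{d/2-\gamma}.\tag{10}$$
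*Here $\delta_0>0$ does not depend on $K$.*

*Proof.* **Step 1: the operator.** Call $\tau_0,\dots,\tau_d$ *transversal* if no hyperplane meets all the closed doubled cubes $2\tau_i$. With $\mathcal B=\mathcal B_{\tau_*,K^2}$, put
$$u^*_\tau(z)=\sup_{z+\mathcal B}|u_\tau|,\qquad b(z)=\max_{\text{transversal}}\ \min_iu^*_{\tau_i}(z),\qquad\mathcal S(z)=\{\tau:u_\tau^*(z)>b(z)\},$$
where an empty maximum is $0$.

The family $\mathcal S(z)$ contains no transversal tuple. We claim it lies within $O(N/K)$ of a hyperplane. If its centres do not lie in a hyperplane, choose $d+1$ of them spanning a simplex of maximal volume. Every other centre is an affine combination of these with coefficients in $[-1,1]$. Some hyperplane passes within $O(N/K)$ of the chosen centres, and hence of all of them.

Define
$$\mathcal N(f_\tau)(z)=\operatorname*{avg}_{h\in\mathcal B}\sum_{\tau\in\mathcal S(z-h)}P_\tau f_\tau(z).$$
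Jensen's inequality, Lemma 2 with $l=m-1$, and Minkowski's inequality give (9). Moreover
$$|\rho|\le\sum_\tau|u_\tau|,\qquad|\rho(z)|\le K^d\operatorname*{avg}_{h\in\mathcal B}b(z-h).\tag{11}$$
The first bound and (3) give $\Phi_\rho\lesssim_KN^\varepsilon$.

**Step 2: short time intervals.** We claim that for every interval $I$ of length $1/N$,
$$\int_{I\times\mathbb T^d}|\rho|^{2+2/d}\lesssim_KN^\varepsilon|I|.\tag{12}$$
We use the multilinear restriction theorem [BCT]. If $F_0,\dots,F_d$ have Fourier supports in the $R^{-1}$-neighbourhoods of compact smooth hypersurfaces in $\mathbb R^{1+d}$ with uniformly independent normals, it states that
$$\operatorname*{avg}_{B_R}\prod_i|F_i|^{2/d}\lesssim R^\varepsilon\prod_i\big(R^{-d-1}\|F_i\|_2^2\big)^{1/d}.$$
Rescale $\tau_*$ to a unit cube and take $R\approx N$. Then a ball $B_R$ covers a fundamental domain for $I\times\mathbb T^d$. Let $F_i$ be $u_{\tau_i}$ times a Schwartz cutoff to this ball. By periodicity in $x$ and conservation of mass, $R^{-d-1}\|F_i\|_2^2\lesssim1$. So for transversal tuples,
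$$\int_{I\times\mathbb T^d}\prod_i|u_{\tau_i}|^{2/d}\lesssim_KN^\varepsilon|I|.$$
The same holds if each factor is translated separately. The Plancherel–Pólya inequality gives $(u_\tau^*)^{2/d}\lesssim_K|u_\tau|^{2/d}*w_{\tau_*,1}$. Therefore (12) holds for $b$, and by (11) it holds for $\rho$.

**Step 3: proof of (10).** Write $\lambda=LN^{v/2}$, and put
$$\gamma'=\frac{\gamma v}{md},\qquad\nu=N^{\gamma'}L^{-2/m}.$$
Let $M$ be a small power of $N$, chosen below. Call an $\eta$-slab with $|\eta|_\infty\le M$ *heavy* if its mass exceeds $\nu$. Write $u=u'+u''$, where $u'$ carries the frequencies lying in some heavy slab.

For each $\eta$ there are at most $1/\nu$ heavy slabs. Assign each frequency of $u'$ to one heavy slab containing it. Then (F), and (3) with $l=m-1$, give
$$\|u'_\tau\|_{p_1}\lesssim M^dN^\varepsilon(N^v/\nu)^{\frac12-\frac1{p_1}}.$$
Next apply Lemma 4 to each $u''_\tau$, with $V=\{0\}$ and $\Gamma=1$. Let $\mathcal T$ be the union of the exceptional sets. Then $|\mathcal T|\lesssim_KM^{2d+1}\nu$ and
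$$\int_{t\notin\mathcal T}|u_\tau''|^p\lesssim N^\varepsilon(N/M)^{2v/m}.$$

Off $\mathcal T$ we use these two bounds, (11) and Chebyshev's inequality. On $\mathcal T$ we use (12). This gives
$$\Phi_\rho(\lambda)\lesssim_KN^\varepsilon\Big(M^{-2v/m}+M^{dp_1}(\nu L^{2/m})^{-\frac2{m-1}}+M^{2d+1}\nu L^{4/m}\lambda^{-2/d}\Big).$$
Here $\nu L^{2/m}=N^{\gamma'}$, and
$$L^{2/m}\lambda^{-2/d}=(\lambda/N^{d/2})^{2v/(md)}\le N^{-2\gamma'}.$$
So the bracket is at most $M^{-2v/m}+M^{dp_1}N^{-2\gamma'/(m-1)}+M^{2d+1}N^{-\gamma'}$. Taking $M$ to be a sufficiently small power of $N$ proves (10). ∎

*Proof of Proposition 5.* Fix $L\ge1$ and let the scale $N$ vary. Put $\lambda_N=LN^{v/2}$, and define $N_0$ by $L=N_0^{m/2-2\gamma}$. Then $\lambda_N\le N^{d/2-2\gamma}$ exactly when $N\ge N_0$. Define the norm
$$\|f\|_{(N)}=\inf_{f=f_0+f_1}\big(c_2\|f_0\|_2+c_{p_1}\|f_1\|_{p_1}\big),\qquad c_s=L^{p/s-1}N^{-v(\frac12-\frac1s)}.$$
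Since $c_s^s=N^{-2v/m}\lambda_N^{p-s}$, Chebyshev's inequality gives
$$\Phi_f(\lambda_N)\lesssim\|f\|_{(N)}^2+\|f\|_{(N)}^{p_1}.\tag{13}$$

Conversely, let $f_1$ be $f$ with its modulus truncated at height $\lambda_N$, and let $f_0=f-f_1$. Then
$$(c_2\|f_0\|_2)^2+(c_{p_1}\|f_1\|_{p_1})^{p_1}\lesssim\int_0^\infty\Phi_f(\lambda)\min\Big\{\Big(\frac\lambda{\lambda_N}\Big)^{2-p},\Big(\frac\lambda{\lambda_N}\Big)^{p_1-p}\Big\}\frac{d\lambda}\lambda .$$
Suppose that $\Phi_f\lesssim N^\varepsilon$ everywhere, and that $\Phi_f$ is bounded by a fixed negative power of $N$ on the window $N^{-\gamma/2}\le\lambda/\lambda_N\le N^{\gamma/2}$. It follows that $\|f\|_{(N)}\lesssim N^{-\delta_1}$ for a fixed $\delta_1>0$. With constants depending on $K$, this applies in two cases:

- to $f=\rho$ when $N\ge KN_0$, by Lemma 6;
- to $f=u$ when $N_0\le N<KN_0$, by Lemma 1, since then $\lambda_N\approx_KN^{d/2-2\gamma}$.

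Let $\Psi(N)$ be the supremum of $\|u\|_{(N)}$ over waves of size $N$ with $\|u\|_2\le1$. By (9) and the definition of $c_s$,
$$\|\mathcal N(u_\tau)\|_{(N)}\le C_\varepsilon K^\varepsilon\Big(\sum\|u_\tau\|_{(N/K)}^2\Big)^{1/2}\le C_\varepsilon K^\varepsilon\,\Psi(N/K).$$
So for $N\ge KN_0$,
$$\Psi(N)\le C_\varepsilon K^\varepsilon\,\Psi(N/K)+C_KN^{-\delta_1},$$
while $\Psi(N)\le C_KN^{-\delta_1}$ for $N_0\le N<KN_0$. Choose $K$ with $C_\varepsilon\le K^\varepsilon$ and iterate. We get $\Psi(N)\lesssim N^{2\varepsilon}N_0^{-\delta_1}$ for all $N\ge N_0$. Now (13) finishes the proof. ∎

## 4. Values near $N^{v/2}$

Put $\sigma=1/(20d^2)$. Let $D$ be a large integer, and let $\beta>0$. Below, exponents written $C$ depend only on $Q$, and never on $D$. We will have $M=H^D$, so for large $D$ every factor $H^C$ is a small power of $M$. We may assume that $N$ is large.

**Lemma 7.** *There is $\kappa_0=\kappa_0(d,D,\beta)>0$ with the following property. Let $u$ be a wave of size $N$ with $\|u\|_2\le1$. Then there is $H\ge N^{\kappa_0}$, with $M:=H^D\le N$, such that after discarding mass at most $\beta$ the spectrum splits into at most $H$ sets $\Xi_\alpha$. Each $\Xi_\alpha$ has a subspace $V_\alpha$, possibly zero, with a basis $\eta_1,\dots,\eta_k\in\mathbb Z^d\cap[-H,H]^d$, such that:*

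1. *$\Xi_\alpha$ lies in a single $\eta_i$-slab for each $i$;*
2. *if $\eta\notin V_\alpha$ and $|\eta|_\infty\le M$, then every $\eta$-slab meets $\Xi_\alpha$ in mass at most $M^{-2d-2}$.*

*Proof.* Let $H_0$ be the least power of two that is at least $N^{\kappa_0}$. Put $M_j=H_j^D$ and $H_{j+1}=2M_j^{2d+2}$. Let $J=\lceil d/\beta\rceil$, and take $\kappa_0$ so small that $M_J\le N$. Start with a single part and $V=\{0\}$.

At stage $j$ we have at most $H_j$ parts satisfying property 1 with $H=H_j$. As long as one of these parts violates property 2 with $M=M_j$, remove its intersection with the offending $\eta$-slab. The removed set becomes a new part, with $\eta$ added to its basis, and is not touched again during this stage. At most $M_j^{2d+2}$ new parts are created, so the next stage can begin.

Each frequency is moved at most $d$ times in total. Hence at some stage $j<J$ the moved mass is at most $\beta$. Discard that mass, and keep what remains of the old parts at that stage. ∎

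Properties 1 and 2 pass to subsets of $\Xi_\alpha$. Put
$$R_\alpha=\{\eta\in V_\alpha\cap(\Xi_\alpha-\Xi_\alpha):|\eta|_\infty\le M\}.$$
Let $\eta\in R_\alpha$. By property 1 and Cramer's rule, $|B(\eta,y)|\lesssim H^d|y|$ for all $y\in V_\alpha$. Therefore:

(∗) *The component of $\eta\in R_\alpha$ along a unit eigenvector of $Q|_{V_\alpha}$ with eigenvalue $\mu$ is $O(H^d/|\mu|)$.*

At most $v$ eigenvalues have $|\mu|<\min_j\theta_j$, because every $(v+1)$-dimensional subspace meets $\mathbb R^m\times\{0\}$ nontrivially. So $R_\alpha$ lies within $O(H^d)$ of a $v$-dimensional subspace $Y_\alpha$.

Let $f=u_E$ with $E\subset\bigcup\Xi_\alpha$. Apply Lemma 4 to each $f_{\Xi_\alpha}$, with $V=V_\alpha$, $\Gamma=M^{v-\sigma}$ and $\varepsilon=\kappa_0$. We obtain functions $G_\alpha\ge0$ with spatial frequencies in $R_\alpha$. The union $\mathcal T$ of the exceptional sets has $|\mathcal T|\lesssim H/M$. Define
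$$Z=(\mathcal T\times\mathbb T^d)\cup\bigcup_\alpha\{G_\alpha>M^{v-\sigma}\}.$$
For large $D$, the triangle inequality gives
$$\int_{Z^c}|f|^p\lesssim H^CM^{-2\sigma/m}N^{2v/m}\le H^{-1}N^{2v/m}.\tag{14}$$

If $Q$ is split, call a set of frequencies *flat* if it lies in a translate of $Y^\perp$, where $Y$ is a rational isotropic subspace of dimension $v$ and $\perp$ refers to $B$. If $Q$ is not split, call a set *flat* if it lies within $O(1)$ of an $m$-dimensional affine subspace. In both cases (3) applies to flat sets with $l=n$.

**Lemma 8.** *After discarding further mass $O(M^{-1/2})$, the set $\bigcup\Xi_\alpha$ can be partitioned into flat groups with the following property. If $\xi\in\Xi_\alpha$ and $\xi'\in\Xi_{\alpha'}$ lie in different groups, then*
$$\#\{\eta\in R_\alpha\cap R_{\alpha'}:|B(\xi-\xi',\eta)|<1\}\lesssim H^CM^{v-2\sigma}.\tag{15}$$

*Proof.* **Split case.** Here $B$ is integer valued on $\mathbb Z^d$, so $R_\alpha\subset V_\alpha\cap V_\alpha^\perp$. By Witt's theorem we may choose $Y_\alpha\supset V_\alpha\cap V_\alpha^\perp$ rational and isotropic. Put $\xi$ and $\xi'$ in the same group when $Y_\alpha=Y_{\alpha'}$ and $\xi-\xi'\in Y_\alpha^\perp$. For different groups, the set in (15) lies in a subspace of dimension at most $v-1$. So it has $O(M^{v-1})$ points.

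**General case.** Let $\Pi_\alpha$ be the Euclidean projection onto $Y_\alpha$. Join $\alpha$ and $\alpha'$ if $\|\Pi_\alpha-\Pi_{\alpha'}\|\le M^{2\sigma-1}$.

If they are not joined, then $1-\Pi_{\alpha'}$ has norm greater than $M^{2\sigma-1}$ on $Y_\alpha$. For $\eta\in R_\alpha\cap R_{\alpha'}$, this confines $\Pi_\alpha\eta$ to a slab in $Y_\alpha$ of width $O(H^dM^{1-2\sigma})$. So (15) holds for such pairs, and we may treat each connected component separately.

Fix a component, and let $Y$ be one of its subspaces. There are at most $H$ indices, so for large $D$ all the sets $R_\alpha$ of the component lie in
$$\mathcal C=\{\eta\in\mathbb R^d:|\eta|\le dM,\ \operatorname{dist}(\eta,Y)\le M^{3\sigma}\}.$$
Call $\zeta\in\mathbb R^d$ *rich* if the set $\mathcal A_\zeta=\{\eta\in\mathcal C\cap\mathbb Z^d:|B(\zeta,\eta)|<1\}$ has more than $M^{v-2\sigma}$ points. We claim that there is a $v$-dimensional subspace $Y^*$ with
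$$|B(\zeta,y)|\le M^{-1/2}|y|\qquad\text{for all rich }\zeta\text{ and all }y\in Y^*.\tag{16}$$

We may assume that a rich $\zeta$ exists. Put $T=\lceil M^{4d\sigma}\rceil$ and $\mathcal A=\mathbb Z^d\cap T^{-1}\mathcal C$. Suppose that $\zeta$ is rich, $y\in\mathcal A$ and $|B(\zeta,y)|>2$. Then the sets $\mathcal A_\zeta+jy$, $0\le j<T$, are disjoint subsets of $2\mathcal C\cap\mathbb Z^d$. That set has only $O(M^{v+3d\sigma})$ points, a contradiction. So for every rich $\zeta$ we have $|B(\zeta,\cdot)|\le2$ on the convex hull of $\mathcal A$.

Cover $\mathcal C$ by $O(T^d)$ translates of $(2T)^{-1}\mathcal C$, and take differences of lattice points in the fullest one. This gives $\#\mathcal A\gtrsim T^{-d}M^{v-2\sigma}\gtrsim M^{v-1/4}$.

Let $l_1\ge\dots\ge l_d\ge0$ be the semi-axes of the John ellipsoid inscribed in the convex hull of $\mathcal A$. Since $\mathcal A$ lies within distance $1$ of $Y$, we have $l_{v+1}\le1$. Also $l_1\lesssim M$. Thus $\#\mathcal A\lesssim M^{v-1}(1+l_v)$, and so $l_v\gtrsim M^{3/4}$. The span $Y^*$ of the first $v$ axes satisfies (16).

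Map each frequency $\xi$ of the component to $B(\xi,\cdot)|_{Y^*}\in\mathbb R^v$, using an orthonormal basis of $Y^*$. Partition $\mathbb R^v$ by a translate of the unit grid. Discard the frequencies that land within $M^{-1/2}$ of a cell boundary. Averaging over translates shows that we can make the discarded proportion of mass $O(M^{-1/2})$.

The groups are the preimages of the cells. They are flat because $A$ is invertible. If $\xi,\xi'$ lie in different groups, then $\xi-\xi'$ is not rich, by (16). This gives (15). ∎

Let $S$ be the best constant in $\|u\|_s\le S\|u\|_2$ for waves of size $N$. It is finite. Let $S^\flat$ be the best constant for waves of size $N$ with flat spectrum.

**Proposition 9.** *For $2<s\le p$ we have $S\lesssim N^{v(\frac12-\frac1s)}+S^\flat$.*

*Proof.* Put $c=(2/3)^{1/2-1/s}<1$, and fix $\beta$ with $c+\sqrt{2\beta}<1$. Let $\|u\|_2=1$ and apply Lemmas 7 and 8. The discarded mass is at most $2\beta$.

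If some group has mass at least $1/3$, then $\|u\|_s\le S^\flat+(2/3)^{1/2}S\le S^\flat+cS$.

Otherwise, divide the groups into two classes, each of mass at most $2/3$. Let $f$ and $\tilde f$ be the corresponding waves. Let $G_\alpha$, $\mathcal T$ and $Z$ be associated with $f$ as in (14). We show that $\tilde f$ has little mass on $Z$.

Let $h_\eta$ and $\tilde h_\eta$ be the spatial Fourier coefficients of $G_\alpha$ and of $|\tilde f_{\Xi_{\alpha'}}|^2$. Then
$$\int|\tilde f_{\Xi_{\alpha'}}|^2G_\alpha=\sum_{\eta\in R_\alpha}\int_{\mathbb T}\tilde h_\eta\overline{h_\eta}\,dt .$$
By (7) and property 2, the terms with $\eta\notin V_{\alpha'}$ contribute $O(M^dM^{-d-1})$. The other nonzero terms have $\eta\in R_\alpha\cap R_{\alpha'}$. By (5) and (6) they contribute at most
$$\sum_{\eta\in R_\alpha\cap R_{\alpha'}}\ \sum_{|B(\xi-\xi',\eta)|<1}\tfrac12\big(|a_\xi a_{\xi'}|^2+|a_{\xi+\eta}a_{\xi'+\eta}|^2\big).$$
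Here $\xi,\xi+\eta$ are frequencies of $f_{\Xi_\alpha}$, and $\xi',\xi'+\eta$ are frequencies of $\tilde f_{\Xi_{\alpha'}}$. The constraint is unchanged when both $\xi$ and $\xi'$ are shifted by $\eta$. So (15) bounds this sum by $O(H^CM^{v-2\sigma})$. Summing over $\alpha$ and $\alpha'$, we get for large $D$
$$\int_Z|\tilde f|^2\lesssim|\mathcal T|+H^CM^{-\sigma}\lesssim H^{-1}\le N^{-\kappa_0}.$$

Use this bound where $|\tilde f|\le N^{v/2+\kappa}$, with $\kappa=m\kappa_0/4$, and use (8) elsewhere. We obtain $\int_Z|\tilde f|^p\lesssim N^{2v/m}$. Together with (14) and interpolation with $L^2$, this gives
$$\|\tilde f\|_{L^s(Z)}+\|f\|_{L^s(Z^c)}\lesssim N^{v(\frac12-\frac1s)}.$$
The remaining parts of $f$ and $\tilde f$ have disjoint supports, so
$$\|1_Zf+1_{Z^c}\tilde f\|_s\le S\big(\|f\|_2^s+\|\tilde f\|_2^s\big)^{1/s}\le cS.$$

In both cases,
$$\|u\|_s\le(c+\sqrt{2\beta})S+S^\flat+O\big(N^{v(\frac12-\frac1s)}\big).$$
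Take the supremum over $u$ and absorb the first term. ∎

## 5. Proofs of the theorems

### Proof of Theorem A

We have $n\le1$ and $p\le4$. So (3) with $l=n$ holds with $\varepsilon=0$, and gives $S^\flat\lesssim N^{v(1/2-1/p)}$ at $s=p$. Proposition 9 gives (1) at $s=p$, and interpolation gives the other exponents. ∎

### Proof of Theorem B

*Almost every $\theta$ is non-resonant.* Let $V$ have a basis $\eta_1,\dots,\eta_k\in\mathbb Z^d\cap[-H,H]^d$. By the Cauchy–Binet formula,
$$\det\big(B(\eta_i,\eta_j)\big)=\sum_{|I|=k}\pm\Delta_I^2\prod_{j\in I}\theta_j,$$
where the $\Delta_I$ are the maximal minors of the basis. This is a nonzero integer polynomial $P$ in $\theta$ of degree at most $d$.

On a fixed bounded set, $|\{\theta:|P(\theta)|<t\}|\lesssim t^{1/d}$, uniformly over such polynomials. For each $H$ only $H^{O(1)}$ polynomials occur. By Borel–Cantelli, for almost every $\theta$ all these determinants have modulus at least $H^{-C}$, with $C=C(\theta)$. The Euclidean Gram determinant is at most $H^{O(1)}$, and the eigenvalues of $Q|_V$ are bounded. So every eigenvalue has modulus greater than $H^{-C_0}$, for a suitable $C_0$.

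*The estimate.* Let $Q$ be non-resonant and $\|u\|_2\le1$. Apply Lemma 7 with $\beta=1/4$, and let $f$ be the retained wave. By (∗), each $R_\alpha$ lies within $O(H^C)$ of a subspace of dimension $v-1$. So
$$G_\alpha\le\#R_\alpha\lesssim H^CM^{v-1},$$
and for large $D$ we have $Z=\mathcal T\times\mathbb T^d$. Use (14) off $Z$ and conservation of mass on $Z$. This gives
$$\Phi_f(\lambda)\lesssim N^{-\kappa_0}\big(1+(\lambda/N^{v/2})^{4/m}\big).$$
We use this for $\lambda\le N^{v/2+m\kappa_0/8}$, and Proposition 5 and Lemma 1 for larger $\lambda$. For some $\delta_2>0$ we obtain
$$\Phi_f(\lambda)\lesssim(\lambda/N^{d/2})^{\delta_2}\qquad\text{for }1\le\lambda\le N^{d/2}.$$

Fix $s_0$ with $\max(p-\delta_2,\,2+4/d)<s_0<p$. For $s\ge s_0$,
$$\int|f|^s\lesssim1+N^{2v/m}\int_1^{N^{d/2}}\lambda^{s-p}\,\Phi_f(\lambda)\frac{d\lambda}\lambda\lesssim N^{sd/2-d-2}.$$
Since $\|u-f\|_2\le1/2$, we get $S\le S/2+O(N^{d/2-(d+2)/s})$. This is the upper bound. The lower bound follows by taking $a$ constant on a cube. Interpolation between $2$ and $s_0$ gives the last assertion. ∎

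### Proof of Theorem C

*Non-split forms.* The matrix $(B(\eta_i,\eta_j))$ has integer entries of size $O(H^2)$. The product of its nonzero eigenvalues is a nonzero integer, so each has modulus at least $H^{-C}$. Passing to an orthonormal basis of $V$ changes them by factors $H^{O(1)}$. The kernel is a rational isotropic subspace, so its dimension is less than $v$. Hence $Q$ is non-resonant.

*Split forms, upper bound.* The case $s=2$ is trivial. Since $S_{Q_0}\ge1$, Proposition 9 and Galilean invariance reduce us to a wave with spectrum in $Y^\perp\cap\{|\xi|\lesssim N\}$. Here $Y$ is rational and isotropic of dimension $v$, and we need a bound that is uniform in $Y$.

Choose a basis of $\mathbb Z^d$ adapted to the primitive sublattices $\mathbb Z^d\cap Y\subset\mathbb Z^d\cap Y^\perp$. In this basis $B$ has the integer matrix
$$\begin{pmatrix}0&0&F\\0&Q_Y&*\\F^{\mathsf T}&*&*\end{pmatrix},$$
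where $Q_Y$ is positive definite of rank $n$. So $\det Q_Y$ divides $\det A$. There are only finitely many classes of positive definite integral forms of given rank and determinant. We may therefore choose the basis so that $Q_Y$ belongs to a finite list depending only on $Q$.

By Witt cancellation, $Q_Y$ is rationally equivalent to $Q_0$. So there are an injective homomorphism $\iota:\mathbb Z^n\to\mathbb Z^n$ and an integer $r\ge1$, both from finite lists, with $Q_0(\iota k)=r^2Q_Y(k)$.

After an automorphism of $\mathbb T^d$, the wave becomes
$$u=\sum_{k\in\mathbb Z^n}f_k(y)\,e(k\cdot x'+tQ_Y(k)),\qquad y\in\mathbb T^v,\ x'\in\mathbb T^n.$$
Only $k$ with $Q_Y(k)\lesssim N^2$ occur, so $|\iota k|\lesssim N$. Each $f_k$ has $O(N^v)$ terms, so $\|f_k\|_s\lesssim N^{v(1/2-1/s)}\|f_k\|_2$.

The substitution $(t,x')\mapsto(r^2t,\iota^{\mathsf T}x')$ preserves measure. For fixed $y$ it turns $u$ into an exponential sum for $Q_0$. Covering by $O(1)$ cubes shows that $S_{Q_0}(CN,s)\lesssim S_{Q_0}(N,s)$. By Minkowski's inequality,
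$$\|u\|_s\lesssim S_{Q_0}(N,s)\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_s\lesssim S_{Q_0}(N,s)\,N^{v(\frac12-\frac1s)}\|u\|_2 .$$

*Split forms, lower bound.* Clearing denominators gives an injective homomorphism $\iota':\mathbb Z^v\times\mathbb Z^n\to\mathbb Z^d$ and an integer $r\ge1$ with $Q(\iota'(j,k))=r^2Q_0(k)$. Take $a_{\iota'(j,k)}=1_{[0,N)^v}(j)\,b_k$, where $b$ is supported in $[0,N)^n$ and attains $S_{Q_0}(N,s)$.

The $L^s$ norm of the resulting sum is the product of the norm of a $v$-dimensional Dirichlet kernel and the norm of the sum for $Q_0$. Hence
$$S_Q(N,s)\gtrsim S_Q(CN,s)\gtrsim N^{v(\frac12-\frac1s)}S_{Q_0}(N,s).\qquad∎$$

## References

- [B] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993).
- [BCT] J. Bennett, A. Carbery, T. Tao, *On the multilinear restriction and Kakeya conjectures*, Acta Math. 196 (2006).
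- [BD1] J. Bourgain, C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).
- [BD2] J. Bourgain, C. Demeter, *Decouplings for curves and hypersurfaces with nonzero Gaussian curvature*, J. Anal. Math. 133 (2017).
- [BG] J. Bourgain, L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).
- [BW] E. Başakoğlu, Y. Wang, preprint (2025), as cited in [LZ2].
- [C] A. Córdoba, *Geometric Fourier analysis*, Ann. Inst. Fourier 32 (1982).
- [D] J. Du, *Parabola decoupling inequalities with constant loss*, arXiv:2612.14426.
- [DFGGL] Y. Deng, C. Fan, S. Guo, Z. Guo, Y. Luo, *Sharp Strichartz estimates on the one-dimensional torus*, arXiv:2609.18670.
- [F] C. Fefferman, *A note on spherical summation multipliers*, Israel J. Math. 15 (1973).
- [GIOW] L. Guth, A. Iosevich, Y. Ou, H. Wang, *On Falconer's distance set problem in the plane*, Invent. Math. 219 (2020).
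- [GMW] L. Guth, D. Maldague, H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024).
- [HK] S. Herr, B. Kwak, *Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$*, Forum Math. Pi 12 (2024).
- [KV] R. Killip, M. Vişan, *Scale invariant Strichartz estimates on tori and applications*, Math. Res. Lett. 23 (2016).
- [LZ1] B. Liu, X. Zheng, preprint (2025), as cited in [LZ2].
- [LZ2] B. Liu, X. Zheng, *Symmetric hyperbolic Schrödinger equations on tori*, arXiv:2604.00403.
- [WX] M. Wang, Y. Xiong, *Strichartz estimates on two-dimensional irrational tori*, arXiv:2610.09689.
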